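\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\A{\mathbf A}\newcommand\B{\mathbf B}\newcommand\M{\mathbf M}
\newcommand\N{\mathbf N}\newcommand\R{\mathbf R}\newcommand\C{\mathbb C}
\newcommand\E{\mathcal E}\newcommand\cF{\mathcal F}\newcommand\cH{\mathcal H}
\newcommand\Sys{\mathsf{Sys}}\newcommand\Mat{\mathsf{Mat}}\newcommand\Hyb{\mathsf{Hyb}}
\newcommand\id{\mathrm{id}}\newcommand\op{\mathrm{op}}
\DeclareMathOperator\Chan{Chan}\DeclareMathOperator\Ad{Ad}\DeclareMathOperator\Sym{Sym}
\newcommand\ket[1]{|#1\rangle}\newcommand\bra[1]{\langle#1|}

\begin{document}
\title{Quantum containers:\\every functor on quantum channels is analytic}
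\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum data structure should let us apply any channel to the data it holds, in a way that preserves identities and composition. We classify all structures with this property, assuming neither linearity nor continuity. Every functor from finite-dimensional quantum channels to channels between von Neumann algebras with separable predual is analytic in the sense of Joyal: it stores a classically determined, finite number of values and conjugate values, together with a shape, up to permutations. The same holds for every monoid homomorphism defined on the channels of one separable infinite-dimensional system. This answers Unruh's question about quantum analogues of optics other than lenses, and it derives his quantum references from operational laws. In a purely quantum memory, the solutions are tuples of references and a family of twisted tuples, indexed by permutation groups of central type. As a further consequence, the tensor product is the only monoidal structure on finite-dimensional quantum channels.
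\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines all the ways in which quantum data can sit inside a larger system so that programs can be applied to it.

Our starting point is Unruh's theory of \emph{quantum references} \cite{Unr}. A reference with content space $H_A$ and memory space $H_M$ is a normal unital $*$-homomorphism $B(H_A)\to B(H_M)$. It always has the form $a\mapsto U(a\otimes1)U^*$, and it lifts a channel $\E$ on the content to the channel $\E\otimes\id$ on the memory, read through $U$.

References are the quantum counterpart of lenses. In classical programming, lenses belong to a larger family of \emph{optics} \cite{Ril}. An optional points to a value that may be absent. A traversal points to many values at once, such as the entries of a list. Each of these turns a program $\E$ on the content into a program $\Phi(\E)$ on the memory, subject to two laws:
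\begin{equation}\label{eq:laws}
\Phi(\id)=\id,\qquad \Phi(\E\circ\E')=\Phi(\E)\circ\Phi(\E').
\end{equation}
An operation that is only required to satisfy \eqref{eq:laws} is called a \emph{setter}. If the type of the content may vary, \eqref{eq:laws} are the functor laws for the \texttt{map} operation of a data structure.

\paragraph{Why study these laws on their own?}
\begin{itemize}
\item Unruh leaves open whether optics other than lenses, optionals in particular, have quantum analogues \cite[``Relationship to optics'']{Unr}. Any analogue that can apply arbitrary channels to its content gives a solution of \eqref{eq:laws}. Classifying the solutions therefore covers all such proposals at once.
\item The definition of a reference involves linear combinations, adjoints and limits of operators. These are not operations on programs. One would like to know whether the definition is forced by laws that only mention programs.
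\item There are many candidates. A value could be in a superposition of being present and absent. A list could have a superposition of lengths. The memory could be a Fock space over the content, and $\Phi$ could be nonlinear or discontinuous. Classically, the laws exclude little: the finite powerset functor satisfies them, although its elements have no positions and can merge.
\end{itemize}
The problem is therefore the following.
\begin{quote}\itshape
Which quantum systems admit a lawful way of applying arbitrary channels to data inside them, and what are all these ways?
\end{quote}

\paragraph{Our contribution.}
In Section~\ref{sec:def} we define quantum containers, and Section~\ref{sec:ex} gives examples.

Section~\ref{sec:class} contains the main result, Theorem~\ref{thm:main}: \emph{every} functor on quantum channels is a container, and so is every setter with content space $\ell^2$. Besides \eqref{eq:laws}, the only hypothesis is that the memory can be represented on a separable Hilbert space. Continuity, polynomial dependence on the channel, and a superselection rule for the number of stored values are all consequences. We also determine the polymorphic programs between containers (Theorem~\ref{thm:nat}).

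In Section~\ref{sec:pure} we specialize to memories of the form $B(H_M)$. Tuples of references are not the only solutions. From four values on there are twisted tuples, and the smallest ones include a container that admits no polymorphic reference to any of its values.

In Section~\ref{sec:optics} we show that one more law, preservation of probabilistic choice, leaves only Unruh's references, their complex conjugates, and optionals with a classical flag. In Section~\ref{sec:tensor} we show that the tensor product is the only functorial way, with a unit, of joining two quantum systems. The proofs are in the appendices.

\paragraph{Related work.}
Analytic functors are due to Joyal \cite{Joy}, and containers in programming to Abbott, Altenkirch and Ghani \cite{AAG}. On sets, further hypotheses are needed to force this form, such as preservation of suitable limits and colimits \cite{Joy} or traversability \cite{JO}. On vector spaces one assumes polynomial dependence on morphisms \cite[Chapter~I, Appendix~A]{Mac}. Our use of labels is modeled on the linearization of such polynomial functors. Gu\c t\u a and Maassen \cite{GM} construct analytic functors on Hilbert spaces and contractions, and Ando and Choi \cite{AC} obtain bihomogeneous expansions of nonlinear completely positive maps.

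It is known that quantum control is problematic for unknown operations and for channels \cite{AFCB,BP}. Wilson, Chiribella and Kissinger \cite{WCK} characterize quantum supermaps by compatibility with operations on an environment, a condition that we do not assume. Huot and Staton \cite{HS} give a universal property of quantum channels with respect to functors that preserve monoidal structure. Derivations of the tensor product rule from other postulates include \cite{AD,CMA}. We know of no earlier classification of arbitrary functors on channels.

The one deep result that we use is the Kirillov--Olshanski classification of tame representations of $U(\infty)$ \cite{Kir,Ols,Nee}. Our automatic continuity lemmas are in the spirit of Tsankov's theorem on the unitary group \cite{Tsa}, but have short direct proofs. Subgroups of central type also classify twists of group algebras \cite{Mov}, and our twisted tuples are built in the same way as those twists.

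\section{Containers, generically}\label{sec:def}

\paragraph{Systems and channels.}
A \emph{system} is a nonzero von Neumann algebra with separable predual. We work in the Heisenberg picture, so a \emph{channel} is a normal unital completely positive map. (The Schr\"odinger picture reverses the arrows on both sides of a functor, which changes nothing.) Systems and channels form a category $\Sys$ whose isomorphisms are the $*$-isomorphisms. We write $\Chan(\A)$ for the monoid of channels $\A\to\A$, and $\Ad T$ for $a\mapsto TaT^*$.

We use two full subcategories. The objects of $\Mat$ are the algebras $B(K)$ with $0<\dim K<\infty$. The objects of $\Hyb$ are the countable products of algebras $B(H)$ with $H$ separable. They describe mixed classical/quantum data.

\begin{definition}
A \emph{setter} with content $\A$ and memory $\M$ is a monoid homomorphism $\Chan(\A)\to\Chan(\M)$.
\end{definition}
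Setters and functors are plain functions on channels. No regularity is assumed.

\paragraph{Species.}
Let $\A^{\op}$ be $\A$ with the reversed product. We identify $B(K)^{\op}$ with $B(\overline K)$ by $a\mapsto\overline{a^*}$. A channel $\A\to\B$ is also a channel $\A^{\op}\to\B^{\op}$; under this identification, its Kraus operators get conjugated. Put
\[
\A^{n,m}:=\A^{\otimes n}\otimes(\A^{\op})^{\otimes m},\qquad
K^{n,m}:=K^{\otimes n}\otimes\overline K^{\otimes m},\qquad
T^{n,m}:=T^{\otimes n}\otimes\overline T^{\otimes m}.
\]
The group $S_{n,m}:=S_n\times S_m$ permutes the factors. We call the first $n$ positions \emph{positive} and the others \emph{negative}.

\begin{definition}
A \emph{species} $\N$ is a family $(\N_{n,m})_{n,m\ge0}$, where $\N_{n,m}$ is zero or a system with an action of $S_{n,m}$, and not all members are zero. Its \emph{container}, or \emph{analytic functor}, is
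\[
\widehat\N(\A):=\prod_{n,m\ge0}\bigl(\A^{n,m}\otimes\N_{n,m}\bigr)^{S_{n,m}},
\qquad
\widehat\N(\E):=\prod_{n,m\ge0}\E^{\otimes(n+m)}\otimes\id.
\]
The superscript $S_{n,m}$ denotes the fixed points of the diagonal action.
\end{definition}
A container thus holds $n$ values, $m$ conjugate values and a \emph{shape} described by $\N_{n,m}$. The shape may be quantum, but the pair $(n,m)$ is classical. Only observables that are invariant under renumbering the positions are available.

\section{Examples}\label{sec:ex}

In each example, the members of the species that are not mentioned are zero.
\begin{itemize}
\item \textbf{References.} $\N_{1,0}=B(C)$ gives $\A\otimes B(C)$ with Unruh's lifting of channels. Using $\N_{0,1}$ instead gives a \emph{conjugate reference}.
\item \textbf{Optionals.} Two members $\N_{0,0}$ and $\N_{1,0}$ give $\N_{0,0}\times(\A\otimes\N_{1,0})$. A classical flag tells whether the value is present.
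\item \textbf{Tuples and lists.} $\N_{n,m}=\ell^\infty(S_{n,m})\otimes\R$, with the translation action, gives $\A^{n,m}\otimes\R$. In particular, lists of classical length, $\prod_n\A^{\otimes n}$, form a container.
\item \textbf{Unordered pairs.} $\N_{2,0}=\C$ sends $B(K)$ to $B(\Sym^2K)\times B(\Lambda^2K)$. Channels can move a state from one of these two sectors to the other.
\end{itemize}

\section{The classification}\label{sec:class}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Every functor $\Mat\to\Sys$, and every functor $\Hyb\to\Sys$, is naturally isomorphic to a container $\widehat\N$.
\item For every setter $\Phi$ with content $B(\ell^2)$ and any system $\M$ as memory, there are a species $\N$ and a $*$-isomorphism $\M\cong\widehat\N(B(\ell^2))$ that turns $\Phi(\E)$ into $\widehat\N(\E)$ for all $\E$.
\end{enumerate}
In both cases, the $\N_{n,m}$ are unique up to equivariant $*$-isomorphism.
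\end{theorem}

We prove this in Appendices~\ref{app:main} and~\ref{app:inf}. The proof uses the following description of natural maps, which is shown in Appendix~\ref{app:nat}. For an injection $g:\{1,\dots,n+m\}\to\{1,\dots,n'+m'\}$, let $g_*:\A^{n,m}\to\A^{n',m'}$ put the $i$-th factor at position $g(i)$ and $1$ at the unused positions.

\begin{theorem}\label{thm:nat}
Let $\R,\R'$ be systems with actions of $S_{n,m}$ and $S_{n',m'}$. Let
\[
\tau:(\A^{n,m}\otimes\R)^{S_{n,m}}\to(\A^{n',m'}\otimes\R')^{S_{n',m'}}
\]
be a family of normal completely positive maps, natural in $\A\in\Mat$.
\begin{enumerate}
\item $\tau$ is the restriction of $\sum_gg_*\otimes\theta_g$, where $g$ ranges over the injections that preserve the signs of positions, and the $\theta_g:\R\to\R'$ are normal and completely positive. In particular, $\tau=0$ unless $n\le n'$ and $m\le m'$.
\item If $(n,m)=(n',m')$, then $\tau$ is the restriction of $\id\otimes\theta$ for a unique map $\theta$. This map is normal, completely positive and equivariant.
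\end{enumerate}
\end{theorem}
In the Schr\"odinger picture, this says that a polymorphic program can only apply an instrument to the shape, and then discard and rearrange values according to the outcome.

\paragraph{Idea of the proof.}
Let $F$ be a functor on $\Mat$. Separability forces $F$ to be continuous on isometries. Discarding an ancilla undoes the preparation of \emph{every} ancilla state, and nearby ancilla states overlap. From this we deduce that isometries act by compressions to corners, and that unitaries act by inner automorphisms. The Kirillov--Olshanski theorem then provides a number of ``quanta''. At this stage the number could still be in superposition, and general channels could change it.

To control general channels, we attach a random label from $\{1,\dots,k\}$ to the content. A polynomial identity shows that two quanta get the same label with probability $O(1/k)$. On quanta with distinct labels, every channel acts as a tensor power. Letting $k\to\infty$ shows that these sectors determine everything. It follows that the number of quanta is classical, and that $F$ is a retract of a container. By Theorem~\ref{thm:nat}, this retract is a container.

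\paragraph{Discussion.}
Separability cannot be dropped. The algebra of all bounded functions on the set of states of $\A$ is a functor of $\A$. It is discontinuous, and so does not have the above form.

A single \emph{finite-dimensional} content type does not suffice in Theorem~\ref{thm:main}\,(ii). Fix an idempotent channel $\mathcal D\ne\id$ on the memory. The determinant of a channel is multiplicative and has modulus at most one, so
$\Phi(\E):=|\det\E|\,\id+(1-|\det\E|)\,\mathcal D$
is a setter. It is trivial on unitaries without being trivial, which is impossible for a container.

\section{Purely quantum memories}\label{sec:pure}

The memories in \cite{Unr} are type~I factors, that is, of the form $B(H_M)$. A finite group $G$ is of \emph{central type} if it has an irreducible projective unitary representation $W$ with $(\dim W)^2=|G|$. It then acts on $B(W)$ by conjugation.

\begin{theorem}\label{thm:pure}
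For a container $F$, the following are equivalent:
\begin{enumerate}
\item $F(B(\ell^2))$ is a type~I factor.
\item $F(B(K))$ is a type~I factor for all finite-dimensional $K\neq0$.
\item There are $n,m\ge0$, a subgroup $G\le S_{n,m}$ of central type with a representation $W$ as above, and a separable Hilbert space $C\ne0$, such that, naturally in $\A$,
\[
F(\A)\cong\bigl(\A^{n,m}\otimes B(W)\bigr)^G\otimes B(C).
\]
\end{enumerate}
In this case $F$ determines $n$, $m$, $\dim C$, and, up to conjugation in $S_{n,m}$, the group $G$ with the cohomology class of $W$. Moreover, $F(B(K))\cong B(H_M)$ with
\begin{equation}\label{eq:dim}
\dim H_M=(\dim K)^{n+m}\cdot\dim C.
\end{equation}
\end{theorem}
The proofs for this section and the next two are in Appendix~\ref{app:cons}.

By Theorem~\ref{thm:main} and \eqref{eq:dim}, no functor on channels has memory space $K\oplus\C$, or $K\oplus K^{\otimes2}$, or $\Sym^2K$, or the fermionic Fock space over $K$. This holds however we try to define the functor on morphisms.

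If $G$ is trivial, $F(\E)$ applies $\E$ through $n+m$ disjoint references, $m$ of them conjugated. Since $|G|$ is a square that divides $n!\,m!$, this is the only possibility for $n+m\le3$.

\paragraph{Example: a twisted quadruple.}
Let $G=\{1,(12)(34),(13)(24),(14)(23)\}$ act on $W=\C^2$ by the Pauli matrices, and let $F(\A)=(\A^{\otimes4}\otimes B(W))^G$. Its memory space has dimension $(\dim K)^4$, like that of an ordinary quadruple.

However, there is no natural reference $\tau:\A\to F(\A)$. By Theorem~\ref{thm:nat}, we would have $\tau(a)=\sum_{i=1}^4a^{(i)}\otimes\theta_i$, where $a^{(i)}$ is $a$ at position $i$, and the $\theta_i\in B(\C^2)$ are positive with sum $1$. Invariance under $G$ makes the $\theta_i$ unitarily conjugate, so all of them are nonzero. For a Pauli matrix $a\ne1$, the equation $\tau(a)^2=1$ gives $\theta_i\theta_j+\theta_j\theta_i=0$ for $i\ne j$. Taking traces shows that the $\theta_i$ have pairwise orthogonal ranges. This is impossible in $\C^2$.

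\section{Relationship to references and optics}\label{sec:optics}

Call a setter \emph{affine} if it preserves convex combinations of channels, that is, probabilistic choice between programs.

\begin{corollary}\label{cor:affine}
A setter $\Phi$ with content $\A=B(\ell^2)$ and memory $\M$ is affine iff
\[
\M\cong\N_{0,0}\times(\A\otimes\N_{1,0})\times(\A^{\op}\otimes\N_{0,1}),
\qquad
\Phi(\E)=\id\times(\E\otimes\id)\times(\E\otimes\id).
\]
If $\M=B(H_M)$, an affine setter is constant, or is the lifting through a quantum reference, or is the lifting through a conjugate reference.
\end{corollary}
So sequential composition and probabilistic choice force Unruh's definition, up to complex conjugation. No law phrased in these two operations can exclude conjugation, because conjugation preserves both.

The question about other optics now has the following answer, for optics that can apply arbitrary channels to polymorphic or infinite-dimensional content. Quantum optionals and prisms exist, but their flag must be classical. Quantum traversals exist, but their length must be classical. Their shape may be quantum, and it may be tied to the order of the values by a group action. There are no further possibilities.

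\section{Uniqueness of the tensor product}\label{sec:tensor}

Pairing of references relies on a chosen tensor product. For channels, there turns out to be no choice.

\begin{theorem}\label{thm:tensor}
Let $\boxtimes:\Mat\times\Mat\to\Mat$ be a functor. Assume that there are an object $\mathbf I$ and natural isomorphisms $\mathbf I\boxtimes\A\cong\A\cong\A\boxtimes\mathbf I$. Then $\A\boxtimes\B\cong\A\otimes\B$, naturally in $\A$ and $\B$. Up to isomorphism, $\Mat$ has exactly one monoidal structure.
\end{theorem}
The first statement assumes neither bilinearity, local tomography, associativity nor symmetry.

\section{Conclusion}

The two functor laws determine what a quantum data structure is. References, optionals and lists of classical length all appear in the classification, along with unordered and twisted variants. The following problems remain.
\begin{itemize}
\item Classify the setters for one fixed finite-dimensional content type. The determinant example shows that the list is longer.
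\item Treat functors of mixed variance, as needed for function types.
\item Suppose that \eqref{eq:laws} holds up to a small error in the completely bounded norm. Is $\Phi$ then close to a container?
\end{itemize}

\appendix

\section{Miscellaneous facts}

The \emph{support} of a channel $c:\M\to\R$ is the least projection $e$ with $c(e)=1$. We have $c(x)=c(exe)$, and $c$ is faithful on $e\M e$. The \emph{multiplicative domain} of $c$ consists of those $y$ for which $c(y^*y)=c(y)^*c(y)$ and $c(yy^*)=c(y)c(y)^*$. It is a von Neumann algebra, and its elements satisfy $c(yx)=c(y)c(x)$ and $c(xy)=c(x)c(y)$ for all $x$ \cite[Theorem~3.18]{Pau}. A right inverse always means a right inverse that is a channel.

\begin{lemma}\label{lem:right}
Let $c:\M\to\R$ be a channel that has a right inverse. Let $e$ be its support and $\mathbf D$ its multiplicative domain. Then $e$ is central in $\mathbf D$, and $c$ restricts to a $*$-isomorphism $e\mathbf D\to\R$. If $\iota$ is the inverse of this restriction, every right inverse $r$ of $c$ satisfies $r(\R)\subseteq\mathbf D$ and $\iota(x)=e\,r(x)$.
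\end{lemma}
\begin{proof}
Clearly $e\in\mathbf D$. For $y\in\mathbf D$ we have $c(y^*(1-e)y)=0$, so $(1-e)ye=0$. The same holds for $y^*$, so $y$ commutes with $e$. On $e\mathbf D$, the map $c$ is a faithful $*$-homomorphism. For unitary $u\in\R$, the Schwarz inequality gives $1\ge c(r(u)^*r(u))\ge u^*u=1$, and likewise in the other order. Hence $r(u)\in\mathbf D$. Unitaries span $\R$, and $c(e\,r(x))=x$.
\end{proof}

For an isometry $V$ and a normal state $\omega$, the channel $a\mapsto VaV^*+\omega(a)(1-VV^*)$ is a right inverse of $\Ad V^*$. Together with block-diagonal compression, this shows that every object of $\Hyb$ is a retract of $B(\ell^2)$, and that every finite-dimensional system is a retract of an object of $\Mat$.

\begin{lemma}\label{lem:split}\leavevmode
\begin{enumerate}
\item An idempotent channel $\theta$ on a system factors through a system $\R$ as $\theta=i\circ p$ with $p\circ i=\id$. A group action that commutes with $\theta$ induces an action on $\R$ for which $i,p$ are equivariant.
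\item A functor from a full subcategory of $\Sys$ to $\Sys$ extends to the retracts of its objects. Natural families of normal completely positive maps extend uniquely to these retracts.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the range of $\theta$ is a C*-algebra under the product $\theta(xy)$, with its original norm and matrix order \cite{CE}. It is weak*-closed, so it has a separable predual, and it is a system by Sakai's theorem. Take $i$ to be the inclusion and $p$ to be $\theta$.

Part (ii) is the usual idempotent completion. If $\A$ is a retract of $\B$ via $i,p$, define $F(\A)$ by splitting $F(ip)$. A natural family $\tau:F\to F'$ extends by $\tau_\A:=F'(p)\tau_\B F(i)$.
\end{proof}

For a subspace $X$, let $U(X)$ denote the unitaries that fix $X^\perp$ pointwise.

\begin{lemma}\label{lem:gen}
If $X,Y$ are finite-dimensional and $X\cap Y\ne0$, the closed group generated by $U(X)$ and $U(Y)$ is $U(X+Y)$.
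\end{lemma}
\begin{proof}
Fix a unit vector $v\in X\cap Y$. The Lie algebra of the group contains $\ket v\bra a-\ket a\bra v$ for $a\in X\cup Y$, and by additivity for $a\in X+Y$. These elements and their commutators span the Lie algebra of $U(X+Y)$.
\end{proof}

Let $U(\infty):=\bigcup_kU(\C^k)$, acting on $\ell^2$. We use the following result of Kirillov and Olshanski \cite{Kir,Ols}. A full proof is in \cite[Section~3]{Nee}.

\begin{lemma}[Kirillov--Olshanski]\label{lem:KO}
Let $\pi$ be a unitary representation of $U(\infty)$ that is continuous on every $U(\C^k)$. Assume that it is \emph{tame}: the vectors fixed by the pointwise stabilizer of some $\C^k$ are dense. Then $\pi$ is equivalent to a subrepresentation of a direct sum of representations $U\mapsto U^{n,m}$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:nat}}\label{app:nat}

By Lemma~\ref{lem:split}, $\tau$ is defined and natural on all finite-dimensional systems. Let $d:=n+m$, $d':=n'+m'$, $S:=S_{n,m}$, and $\Sigma(x):=\sum_{\sigma\in S}\sigma(x)$.

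We show (i). Let $\A_0:=\C^{d+1}$, with minimal projections $e_0,\dots,e_d$. For $y\in\R$, put $x(y):=\Sigma(e_1\otimes\dots\otimes e_d\otimes y)$. For $t\in[0,1]^d$, the channel on $\A_0$ with $e_i\mapsto t_ie_i$ for $i\ge1$ multiplies $x(y)$ by $t_1\cdots t_d$. By naturality, it does the same to $\tau(x(y))$. Expand $\tau(x(y))$ in the basis $1,e_1,\dots,e_d$ of each tensor factor. Then each of $e_1,\dots,e_d$ occurs exactly once in every term. Hence
\[
\tau(x(y))=\sum_gg_*(e_1\otimes\dots\otimes e_d)\otimes\theta_g(y),
\]
where $g$ ranges for now over all injections. View $\A_0^{\otimes d'}$ as the functions on $\{0,\dots,d\}^{d'}$. Let $\hat g$ be the point with entry $i$ at position $g(i)$ and $0$ elsewhere. Evaluating at $\hat g$ gives $\theta_g(y)$. So $\theta_g$ is normal and completely positive.

Positive $a_1,\dots,a_d\in\A$ with sum at most $1$ define a channel $\A_0\to\A$ with $e_i\mapsto a_i$. Naturality gives
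\begin{equation}\label{eq:nat}
\tau\bigl(\Sigma(a_1\otimes\dots\otimes a_d\otimes y)\bigr)=\sum_gg_*(a_1\otimes\dots\otimes a_d)\otimes\theta_g(y).
\end{equation}
By multilinearity, this holds for all $a_i$.

Suppose that $g$ changes the sign of position $i$. In \eqref{eq:nat}, take $\A=B(\C^2)\otimes\A_0$, $y=1$, $a_i=b\otimes e_i$, and $a_l=1\otimes e_l$ for $l\ne i$. Evaluating at $\hat g$ shows that $b\mapsto b\otimes\theta_g(1)$ is completely positive from $B(\C^2)$ to $B(\C^2)^{\op}\otimes\R'$, or with the two copies exchanged. Transposition is not completely positive, so $\theta_g(1)=0$ and $\theta_g=0$. Since $\Sigma(x)=|S|x$ for invariant $x$, dividing the $\theta_g$ by $|S|$ gives (i).

We show (ii). The sign-preserving injections are now the elements of $S$. For invariant $x$, we have $(g_*\otimes\theta_g)(x)=(\id\otimes\theta_gg^{-1})(x)$. So $\theta:=\sum_g\theta_gg^{-1}$ works. The value of $(\id\otimes\theta)(x(y))$ at the point $(1,\dots,d)$ is $\theta(y)$, which gives uniqueness. Its value at the $\sigma$-translate of that point is $\theta(\sigma y)$. By invariance, this equals $\sigma\theta(y)$. This gives (ii).\qed

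\paragraph{Uniqueness of the species.}
Let $\tau:\widehat\N\to\widehat{\N'}$ be a natural isomorphism on $\Mat$. Consider the central projection onto the components $(n',m')$ with $n'\ge n$ and $m'\ge m$. By (i), applied to $\tau$ and $\tau^{-1}$, this projection is preserved. Hence every single component is preserved, and (ii) gives equivariant isomorphisms $\N_{n,m}\cong\N'_{n,m}$. An isomorphism of setters on $B(\ell^2)$ induces a natural isomorphism on $\Mat$ by Lemma~\ref{lem:split}. This proves the uniqueness claims in Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}, finite-dimensional content}\label{app:main}

Fix a functor $F:\Mat\to\Sys$, and write $F(K)$ for $F(B(K))$. For an isometry $V:K\to L$ and a unitary $U$, let
\[
c_V:=F(\Ad V^*):F(L)\to F(K),\qquad\alpha_U:=F(\Ad U).
\]
Then $c_{VW}=c_Wc_V$, and $c_V$ has a right inverse. For any ancilla space $C$, let $j:=F(a\mapsto a\otimes1):F(K)\to F(K\otimes C)$. The space $C$ will be clear from the context.

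\subsection{Continuity}

\begin{lemma}\label{lem:cont}
For every normal functional $\varphi$ on $F(K)$, the map $V\mapsto\varphi c_V$ is norm-continuous on the isometries $K\to L$. In particular, $U\mapsto\alpha_U(x)$ is weak*-continuous.
\end{lemma}
\begin{proof}
Consider the pseudometric $\delta(V,W):=\|\varphi c_V-\varphi c_W\|$. For an isometry $Y$, we have $\delta(YV,YW)=\delta(V,W)$, because $c_Y$ has a right inverse. The operator $V^*W$ determines the pair $(V,W)$ up to a unitary on the span of the two ranges. Hence $\delta(V,W)$ depends only on $V^*W$.

Fix $\varepsilon>0$. There are uncountably many isometries $(\cos\vartheta,\sin\vartheta):K\to K\oplus K$ with $0\le\vartheta\le\pi/2$. By separability, two of them have distance less than $\varepsilon$. So there is an $s\in[0,1)$ such that $V^*W=s1$ implies $\delta(V,W)<\varepsilon$.

If $\|T-s^21\|\le1-s^2$, we can write $T=s^21+(1-s^2)A^*B$ with isometries $A,B:K\to K\oplus K$. The isometries $V':=(s,\sqrt{1-s^2}A)$ and $W':=(s,\sqrt{1-s^2}B)$ are both within $\varepsilon$ of $(1,0)$, and $V'^*W'=T$. So $\|V^*W-s^21\|\le1-s^2$ implies $\delta(V,W)<2\varepsilon$.

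Finally, let $\|V-W\|\le1-s^2$. The previous paragraph applies to both $(V,0)$ and $(W,0)$ paired with $(s^2V,\sqrt{1-s^4}):K\to L\oplus K$. Thus $\delta(V,W)<4\varepsilon$.
\end{proof}

\subsection{Isometries give corners}

Let $e_V$ be the support of $c_V$, and let $\iota_V:F(K)\to e_VF(L)e_V$ be the injective $*$-homomorphism from Lemma~\ref{lem:right}. The projection $\iota_V(e_W)$ is mapped to $1$ by $c_Wc_V$, and $c_Wc_V$ is faithful on its corner. So it equals $e_{VW}$. The element $\iota_V\iota_W(x)$ lies in this corner and in the multiplicative domain of $c_{VW}$, and it is mapped to $x$. Hence
\[
\iota_{VW}=\iota_V\iota_W.
\]
For unitary $U$, we have $\iota_U=\alpha_U$.

\begin{lemma}\label{lem:corner}
The range of $\iota_V$ is all of $e_VF(L)e_V$.
\end{lemma}
\begin{proof}
We may assume that $V$ is the inclusion of $K$ into $L=K\oplus K'$, with $K'\ne0$. Fix $x\in e_VF(L)e_V$. For a unit vector $\gamma\in\C^3$, let $V_\gamma:L\to L\otimes\C^3$ be $\xi\mapsto\xi\otimes\gamma$. Put
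\[
x_\gamma:=\iota_{V_\gamma}(x),\qquad f_\gamma:=\iota_{V_\gamma}(e_V)=e_{V_\gamma V}.
\]
The single channel $j$ is a right inverse of all $c_{V_\gamma}$. By Lemma~\ref{lem:right}, $j(x)f_\gamma=f_\gamma j(x)=x_\gamma$. Therefore
\begin{equation}\label{eq:overlap}
x_\gamma f_{\gamma'}=f_\gamma\,j(x)\,f_{\gamma'}=f_\gamma x_{\gamma'}.
\end{equation}

The group $U(K'\otimes\C^3)$ fixes every $f_\gamma$, and its subgroup $U(K'\otimes\gamma^\perp)$ fixes $x_\gamma$. So the element \eqref{eq:overlap} is fixed by both $U(K'\otimes\gamma^\perp)$ and $U(K'\otimes\gamma'^\perp)$. If $\gamma,\gamma'$ are not parallel, Lemmas~\ref{lem:gen} and~\ref{lem:cont} show that it is fixed by every $g\in U(K'\otimes\C^3)$. That is, $(\alpha_g(x_\gamma)-x_\gamma)f_{\gamma'}=0$. As $\gamma'\to\gamma$, we have $f_{\gamma'}\to f_\gamma$ weak*. Both $x_\gamma$ and $\alpha_g(x_\gamma)$ lie in the corner of $f_\gamma$, so $\alpha_g(x_\gamma)=x_\gamma$.

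Choose $g$ that maps $K'\otimes\gamma$ into $K'\otimes\gamma^\perp$, and put $W:=gV_\gamma$. Then $\iota_W(x)=x_\gamma$, $f_\gamma\le e_W$, and $V_\gamma^*W=VV^*$. Fix a state $\omega$ on $B(K)$, and let
\[
r(a):=WaW^*+\omega(V^*aV)(1-WW^*),\qquad r_0(b):=VbV^*+\omega(b)(1-VV^*).
\]
These are right inverses of $\Ad W^*$ and $\Ad V^*$, and $\Ad V_\gamma^*\circ r=r_0\circ\Ad V^*$. By Lemma~\ref{lem:right}, $x_\gamma=F(r)(x)f_\gamma$. Apply $c_{V_\gamma}$, whose multiplicative domain contains $f_\gamma$. We get
$x=F(r_0)(c_V(x))\,e_V=\iota_V(c_V(x))$.
\end{proof}

\subsection{Quanta}

From now on, we identify every finite-dimensional Hilbert space with a space of finitely supported sequences in $\ell^2$. Operators between such spaces are extended by zero. Let $P_K$ be the projection onto $K$.

\begin{lemma}\label{lem:gamma}
There are a von Neumann algebra $\cF$ on a Hilbert space $\cH$, projections $e_K\in\cF$, and identifications $F(K)=e_K\cF e_K$, with the following properties.
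\begin{enumerate}
\item $\cH$ is a subspace of a direct sum of spaces $(\ell^2)^{n,m}$. For every contraction $T$ on $\ell^2$, it is invariant under $\bigoplus T^{n,m}$, and the restriction $\Gamma(T)$ belongs to $\cF$.
\item $\Gamma(P_K)=e_K$.
\item $c_V(y)=\Gamma(V)^*y\,\Gamma(V)$ for every isometry $V:K\to L$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The algebra.} The $F(K)$ form a directed system under the maps $\iota$ of inclusions. Let $\cF_0$ be its union, and let $e_K$ be the unit of $F(K)$. By Lemma~\ref{lem:corner}, $e_K\cF_0e_K=F(K)$, and for an inclusion $V$ of $K$, the map $c_V$ is compression by $e_K$. Take the direct sum of the GNS representations of all states $x\mapsto\varphi(e_Kxe_K)$, with $\varphi$ normal on $F(K)$. It is faithful and normal on each $F(K)$. Let $\cF$ be the weak closure. Then $e_K\uparrow1$ and $e_K\cF e_K=F(K)$.

Each $U\in U(\infty)$ acts on $\cF_0$ and permutes these states. So it induces an automorphism $\alpha_U$ of $\cF$ with $\alpha_U(e_K)=e_{UK}$. If $U$ fixes $K$ pointwise, $\alpha_U$ is the identity on $F(K)$. By Lemma~\ref{lem:cont}, the action is weak*-continuous on each $U(\C^k)$.

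\emph{The action on the center is trivial.} Let $Z$ be the center of $\cF$, and let $z_K$ be the central support of $e_K$. The map $z\mapsto ze_K$ is injective on $Zz_K$. So the pointwise stabilizer of $K$ acts trivially on $Zz_K$. If $K\cap K'=0$, Lemma~\ref{lem:gen} then shows that all of $U(\infty)$ acts trivially on $Zz_Kz_{K'}$.

The projections $z_Kz_{K'}$ with $K\cap K'=0$ have supremum $z_K$. Indeed, $e_K$ is a weak* limit of such $e_{K'}$, so a central projection that annihilates all of them annihilates $e_K$. Since $z_K\uparrow1$, the action on $Z$ is trivial. In particular, $z_K$ depends only on $\dim K$.

\emph{The action is inner.} For $U\in U(\infty)$, define
\[
\pi(U)\,x\xi:=\alpha_U(x)\xi\qquad(x\in\cF,\ \xi\in e_K\cH,\ K\text{ fixed pointwise by }U).
\]
Such $K$ form a directed family with unbounded dimension, so the vectors $x\xi$ span a dense subspace. Inner products are preserved because $\alpha_U(e_Kx^*ye_K)=e_Kx^*ye_K$. Thus $\pi(U)$ is a unitary. It commutes with the commutant of $\cF$, so it lies in $\cF$. It implements $\alpha_U$, and $\pi(U)e_K=e_K$ whenever $U$ fixes $K$ pointwise. Using $K\perp\C^k$ in the definition shows that $\pi$ is multiplicative and continuous on $U(\C^k)$. Since $e_K\uparrow1$, it is tame.

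We show (i). By Lemma~\ref{lem:KO}, $\pi(U)$ is a restriction of $\bigoplus U^{n,m}$. The group $U(\infty)$ is weakly dense in the contractions, and $T\mapsto T^{n,m}$ is weakly continuous on them. Taking weak limits gives (i).

We show (ii). First let $K\subseteq L,L'$ with $P_LP_{L'}=P_K$. We claim that $e_Le_{L'}=e_K$. Fix a vector state $\omega$ from $K$. For $X\in\{K,L'\}$, let $R_X(a):=P_XaP_X+\omega(a)(1-P_X)$ on $B(L+L')$. Put $x:=e_{L'}-e_K$. By Lemma~\ref{lem:right}, the positive element $F(R_{L'})(x)$ commutes with $e_{L'}$, and its product with $e_{L'}$ is $x$. So $x\le F(R_{L'})(x)$, and
\[
e_Lxe_L\le e_LF(R_{L'})(x)e_L\overset{(*)}=e_LF(R_K)(x)e_L\overset{(**)}=0.
\]
Here $(*)$ holds because $R_{L'}$ and $R_K$ have the same compression to $L$. And $(**)$ holds because $R_K$ factors through compression to $K$. This proves the claim.

Now choose $U_i\in U(\infty)$ that fix $K$ pointwise and map $\C^i\ominus K$ into $(\C^i)^\perp$. They converge weakly to $P_K$. For $L\supseteq K$ and large $i$, we get $e_L\pi(U_i)e_L=e_Le_{U_iL}\pi(U_i)=e_K$. Hence $e_L\Gamma(P_K)e_L=e_K$ for all $L$, which gives (ii).

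For (iii), write $V=UP_K$ with $U\in U(\infty)$. Both sides equal $e_K\alpha_U^{-1}(y)e_K$.
\end{proof}

The map $\Gamma$ preserves products and adjoints. If $\E:B(L)\to B(K)$ has a Stinespring isometry $V:K\to L\otimes C$, then
\begin{equation}\label{eq:stine}
F(\E)(y)=\Gamma(V)^*j(y)\,\Gamma(V).
\end{equation}
Since $\Ad(1\otimes U)$ fixes $a\otimes1$, we also have:
\begin{equation}\label{eq:comm}
j(y)\text{ commutes with }\Gamma(1\otimes U)\text{ for every unitary }U\text{ on }C.
\end{equation}

We call the tensor factors of $K^{n,m}$ positive and negative \emph{quanta}. If $K=\bigoplus_iK_i$, then $K^{n,m}$ splits according to the numbers $n_i,m_i$ of positive and negative quanta in each $K_i$. These pieces are the joint eigenspaces of the operators $\Gamma(\sum_iz_iP_{K_i})$ with $|z_i|\le1$, for the eigenvalues $\prod_iz_i^{n_i}\bar z_i^{m_i}$. So the projections onto them belong to $F(K)$. Let $p_d\in F(K)$ be the projection onto exactly $d$ quanta in total, and define $p_{\le d}$ and $p_{>d}$ accordingly. A normal state has \emph{degree at most $d$} if it is supported under $p_{\le d}$. The operator $\Gamma(T)p_{\le d}$ is a polynomial of degree at most $d$ in the real and imaginary parts of the entries of $T$.

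\subsection{Collisions are rare}

\begin{lemma}\label{lem:poly}
Let $\varphi$ be a normal state of degree at most $d$ on $F(K)$. Let $\E_i:B(L_i)\to B(K)$ be channels for $i=0,1$. Define a channel $B(L_1\oplus L_0)\to B(K)$ by $\E^{(t)}(a):=t\E_1(a_{11})+(1-t)\E_0(a_{00})$. Let $f_r(t)$ be the probability of exactly $r$ quanta in $L_1$ in the state $\varphi F(\E^{(t)})$. Then $f_r$ is a polynomial of degree at most $d$ that is divisible by $t^r$.
\end{lemma}
\begin{proof}
Let $V_i:K\to L_i\otimes C_i$ be Stinespring isometries. For real $u,v,w$ with $u^2+v^2+w^2=1$, consider the isometry
\[
V:=(uV_1,vV_1,wV_0):K\to(L_1\oplus L_1\oplus L_0)\otimes(C_1\oplus C_0).
\]
Let $q\in F(L_1\oplus L_1\oplus L_0)$ be the projection onto $r$ quanta in the first summand and none in the second. Then $Q:=\varphi(\Gamma(V)^*j(q)\Gamma(V))$ is a polynomial of degree at most $2d$ on the sphere. By \eqref{eq:comm}, it is even in $w$. Substituting $w^2=1-u^2-v^2$, we can write it as a polynomial $Q(u,v)$ of degree at most $2d$.

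Let $t:=u^2+v^2>0$. Then $V$ is a Stinespring isometry of $\E^{(t)}$, followed by the isometry that sends $\xi\in L_1$ to $(u\xi,v\xi)/\sqrt t$ and fixes $L_0$. Under this last isometry, each quantum in $L_1$ stays in the first summand with amplitude $u/\sqrt t$. By Lemma~\ref{lem:gamma}\,(iii),
\[
Q(u,v)=(u^2/t)^rf_r(t).
\]
With $v=0$, we see that $Q(u,0)=f_r(u^2)$; this also holds directly for $u=0$. So $f_r$ is a polynomial of degree at most $d$. We now have the polynomial identity
\[
(u^2+v^2)^rQ(u,v)=u^{2r}f_r(u^2+v^2).
\]
If $f_r(t)=t^lg(t)$ with $l<r$, we cancel $(u^2+v^2)^l$ and put $(u,v)=(1,i)$. This gives $g(0)=0$. So $t^r$ divides $f_r$.
\end{proof}

We draw two consequences. First, $f_r=0$ for $r>d$. With $t=1$, this says that channels do not raise the degree of a state. Equivalently, for every channel $\E$,
\begin{equation}\label{eq:mono}
F(\E)(p_{>d})\le p_{>d}.
\end{equation}

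Second, $\sum_{r\ge2}f_r$ is a polynomial of degree at most $d$, is divisible by $t^2$, and maps $[0,1]$ to $[0,1]$. All norms on these polynomials are equivalent, so it is at most $C_dt^2$, where $C_d$ depends only on $d$. Let $s_k:B(K\otimes\C^k)\to B(K)$ be the normalized partial trace. In the Schr\"odinger picture, it attaches a uniformly random \emph{label} $i\in\{1,\dots,k\}$. Apply the bound with $L_1=K\otimes\ket i$ and $t=1/k$, and sum over $i$. For $\varphi$ of degree at most $d$ and $k\ge2$, we obtain
\begin{equation}\label{eq:coll}
\varphi F(s_k)\bigl(\text{some label carries at least two quanta}\bigr)\le C_d/k.
\end{equation}

\subsection{Quanta with distinct labels}

A \emph{pattern} is a word $w\in\{+1,-1,0\}^k$. Let $I$ be its support and $|w|:=|I|$. Let $q_w\in F(K\otimes\C^k)$ be the projection on which each label $i\in I$ carries exactly one quantum, of sign $w_i$, and the other labels carry none. Let $K^w$ be the tensor product over $i\in I$ of $K$ or $\overline K$, according to $w_i$. Write $\E^w$ for $\E^{\otimes|w|}:B(L^w)\to B(K^w)$.

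For a tuple $T=(T_i)_{i\in I}$ of contractions $K\to L$, let $T^w:K^w\to L^w$ be the corresponding tensor product, and let $[T]:=\sum_{i\in I}T_i\otimes\ket i\bra i$. Let $\Delta$ be the channel on $B(\C^k)$ that deletes the off-diagonal entries.

\begin{lemma}\label{lem:label}
Let $\R_w:=q_wF(\C^k)q_w$. There are $*$-isomorphisms $q_wF(K\otimes\C^k)q_w\cong B(K^w)\otimes\R_w$ with the following properties, where $\Lambda_w(y)$ denotes the image of $q_wyq_w$.
\begin{enumerate}
\item $\Lambda_w\bigl(\Gamma([T])^*y\,\Gamma([T])\bigr)=(T^w\otimes1)^*\Lambda_w(y)(T^w\otimes1)$.
\item $\Lambda_w\circ F(\E\otimes\Delta)=(\E^w\otimes\id)\circ\Lambda_w\circ F(\id\otimes\Delta)$ for every channel $\E:B(L)\to B(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following consequence of Lemma~\ref{lem:gamma}\,(i). For a contraction $X$ with domain $K\otimes\C^k$, the operator $\Gamma(X)q_w$ depends only on the restrictions of $X$ to the spaces $K\otimes\ket i$ with $i\in I$. It is linear in the $i$-th restriction if $w_i=1$, and antilinear if $w_i=-1$. Also, $\Gamma([T])q_w=q_w\Gamma([T])$.

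We show (i). Fix an orthonormal basis of $K$. View a tuple $a=(a_i)_{i\in I}$ of basis vectors as a tuple of maps $\C\to K$, and put $v_a:=\Gamma([a])q_w$. Multilinearity gives $v_a^*v_b=\delta_{ab}q_w$ and $\sum_av_av_a^*=q_w$. Hence
\[
\Lambda_w(y):=\sum_{a,b}\ket a\bra b\otimes v_a^*yv_b
\]
is a $*$-isomorphism on the corner of $q_w$. Multilinearity also gives $\Gamma([T])v_a=\sum_b\bra bT^w\ket a\,v_b$, and (i) follows.

We show (ii). Let $\E(a)=\sum_bM_b^*aM_b$. Then $V:=\sum_{i,b}M_b\otimes\ket i\bra i\otimes\ket{i,b}$ is a Stinespring isometry of $\E\otimes\Delta$. For a tuple $\beta=(\beta_i)_{i\in I}$ of Kraus indices, let $M_\beta:=(M_{\beta_i})_{i\in I}$. Let $W_\beta:=\sum_i1\otimes\ket i\bra i\otimes\ket{i,\beta_i}$, with any fixed $\beta_i$ for $i\notin I$. Each $W_\beta$ is a Stinespring isometry of $\id\otimes\Delta$. By multilinearity,
\[
\Gamma(V)q_w=\sum_\beta Z_\beta,\qquad Z_\beta:=\Gamma(W_\beta)\Gamma([M_\beta])q_w.
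\]
Let $U$ be a diagonal unitary on the ancilla, with entries $z_{i,b}$. Then $\Gamma(1\otimes U)Z_\beta=\prod_{i\in I}z_{i,\beta_i}^{w_i}Z_\beta$. These characters are distinct for distinct $\beta$. By \eqref{eq:comm}, $Z_\beta^*j(y)Z_{\beta'}=0$ for $\beta\ne\beta'$. Thus \eqref{eq:stine} gives
\[
q_wF(\E\otimes\Delta)(y)q_w=\sum_\beta q_w\Gamma([M_\beta])^*\,F(\id\otimes\Delta)(y)\,\Gamma([M_\beta])q_w.
\]
The $M_\beta^w$ are Kraus operators of $\E^w$, so (ii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:inj}
The maps $A_w:=\Lambda_w\circ j:F(K)\to B(K^w)\otimes\R_w$ satisfy $A_wF(\E)=(\E^w\otimes\id)A_w$. If $A_w(x)=0$ for all $k$ and all patterns $w$, then $x=0$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:label}\,(ii), since $jF(\E)=F(\E\otimes\Delta)j$ and $F(\id\otimes\Delta)j=j$.

For the second claim, fix $k$ and let $Q:=\sum_wq_w$. The diagonal unitaries on $\C^k$ act on different $q_w$ by different characters. By \eqref{eq:comm}, $Qj(x)Q=\sum_wq_wj(x)q_w=0$. Let $\varphi$ have degree at most $d$, and let $\varphi_k:=\varphi F(s_k)$. Then $\varphi(x)=\varphi_k(j(x))$. By the Cauchy--Schwarz inequality and \eqref{eq:coll},
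\[
|\varphi(x)|\le2\|x\|\sqrt{\varphi_k(1-Q)}\le2\|x\|\sqrt{C_d/k}.
\]
Letting $k\to\infty$ gives $p_{\le d}\,x\,p_{\le d}=0$ for all $d$. So $x=0$.
\end{proof}

\subsection{The number of quanta is classical}

\begin{lemma}\label{lem:central}\leavevmode
\begin{enumerate}
\item $F(s_k)$ is faithful. The map $j$ is a $*$-homomorphism into the multiplicative domain of $F(s_k)$.
\item $F(\E)(p_d)=p_d$ for every channel $\E$.
\item $p_d$ is central in $F(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show (i). The channel $\mathcal D(a):=s_k(a)\otimes1$ is the average of the conjugations by the $k^2$ Weyl unitaries on $\C^k$. So $\mathcal D-k^{-2}\id$ is completely positive. If $x\ge0$ and $F(s_k)(x)=0$, then
\[
0=A_wF(\mathcal D)(x)=(\mathcal D^w\otimes\id)A_w(x)\ge k^{-2|w|}A_w(x)\ge0
\]
for patterns $w$ of every length. By Lemma~\ref{lem:inj}, $x=0$. The rest of (i) is Lemma~\ref{lem:right} with $e=1$.

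We show (ii). By \eqref{eq:mono}, $y:=p_{>d}-j(p_{>d})$ is positive, and $F(s_k)(y)=F(s_k)(p_{>d})-p_{>d}\le0$. So $y=0$ by (i). Hence $j(p_d)=p_d$, and (ii) follows from \eqref{eq:stine}.

We show (iii). For $d\ne d'$, we have $A_w(p_dxp_{d'})=\Lambda_w(p_dj(x)p_{d'})=0$, since $q_w\le p_{|w|}$. By Lemma~\ref{lem:inj}, $p_dxp_{d'}=0$.
\end{proof}

Thus $F$ is the product of the functors $F_d:=p_dF$. It remains to show that each nonzero $F_d$ is a container.

\subsection{Constructing the species}

Fix $d$, and use $k:=\max(d,1)$ labels. From now on, $w$ ranges over the patterns with $|w|=d$. Put $q:=\sum_wq_w$ and
\[
D(K):=\bigoplus_wq_wF(K\otimes\C^k)q_w\cong\bigoplus_wB(K^w)\otimes\R_w,
\qquad D(\E):=\bigoplus_w\E^w\otimes\id.
\]
By Section~\ref{sec:ex}, $D$ is a container all of whose components have $n+m=d$. We show that $F_d$ is a natural retract of $D$.

\paragraph{The embedding.}
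Under $p_d$, the projection $q_w$ is the full eigenspace of the diagonal unitaries on $\C^k$ for the character $\prod_iz_i^{w_i}$. Indeed, this character needs a quantum at each label in the support of $w$, and there are only $d$ quanta. By \eqref{eq:comm}, $q_w$ commutes with $j(F_d(K))$. So
\[
A:F_d(K)\to D(K),\qquad A(x):=q\,j(x)
\]
is a unital $*$-homomorphism. It is natural by Lemma~\ref{lem:inj}. For $d\le1$, we have $j=\id$ and $q=p_d$, so $A$ is an isomorphism and we are done. Assume $d\ge2$.

The map $A$ is injective. To see this, let $x\in F_d(K)$ with $A(x)=0$, and let $w'$ be a pattern of any length $k'$. If $|w'|\ne d$, then $A_{w'}(x)=0$ because $j(x)$ lies under $p_d$. Otherwise, let $Y:\C^d\to\C^{k'}$ enumerate the support of $w'$. Then $q_{w'}=\Gamma(1\otimes Y)q_w\Gamma(1\otimes Y)^*$ for some $w$, and $c_{1\otimes Y}\circ j=j$. So again $A_{w'}(x)=0$. By Lemma~\ref{lem:inj}, $x=0$.

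\paragraph{A natural map back.}
Let $B:D(K)\to F_d(K)$ be the restriction of $F(s_d)$. We show that $B$ is natural.

First, $F(\E\otimes\Delta)$ maps $D(L)$ into $D(K)$. Let $Y_i:\C^{d-1}\to\C^d$ omit the label $i$. Compression by $1\otimes Y_i$ intertwines the channels $\E\otimes\Delta$, and $c_{1\otimes Y_i}(q)=0$. So the positive element $F(\E\otimes\Delta)(q)\le p_d$ vanishes wherever some label is empty. With $d$ quanta and $d$ labels, this gives $F(\E\otimes\Delta)(q)\le q$. The range of $F(\E\otimes\Delta)$ is fixed by the diagonal unitaries on $\C^d$, so it has no entries between different $q_w$.

Let $\theta_K$ be the restriction of $F(\id\otimes\Delta)$ to $D(K)$. By Lemma~\ref{lem:label}\,(ii), $F(\E\otimes\Delta)=D(\E)\theta_L$ on $D(L)$.

Next, $\theta$ is natural. For a tuple $\rho=(\rho_1,\dots,\rho_d)$ of states on $B(K)$, let $S_\rho:D(K)\to D(\C)$ apply $\rho_1\otimes\dots\otimes\rho_d\otimes\id$ in each summand. If the $\rho_i$ are the vector states of $\xi_i$, then $S_\rho$ is the restriction of $c_{[\xi]}$, by Lemma~\ref{lem:label}\,(i). Since $\Ad[\xi]^*\circ(\id\otimes\Delta)=\Delta\circ\Ad[\xi]^*$, we get $S_\rho\theta_K=\theta_\C S_\rho$. Both sides are affine in each $\rho_i$, so this holds for all $\rho$. Writing $\rho\E$ for $(\rho_i\circ\E)_i$, we obtain
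\[
S_\rho D(\E)\theta_L=S_{\rho\E}\theta_L=\theta_\C S_{\rho\E}=\theta_\C S_\rho D(\E)=S_\rho\theta_KD(\E).
\]
The $S_\rho$ separate points, so $D(\E)\theta_L=\theta_KD(\E)$.

Finally, $\E\circ s_d=s_d\circ(\E\otimes\Delta)$ and $s_d\circ(\id\otimes\Delta)=s_d$. Hence
\[
F(\E)B=BD(\E)\theta_L=B\theta_KD(\E)=BD(\E).
\]

\paragraph{Normalization.}
Let $h:=B(q)$. By Lemma~\ref{lem:central}\,(i), $BA(x)=hx=xh$. So $h$ is central. Its support is $p_d$: if $z\le p_d$ is a projection with $hz=0$, then $A(z)=0$ by faithfulness of $F(s_d)$, and so $z=0$. For $y\ge0$, we have $0\le B(y)\le\|y\|h$. So the increasing limit
\[
B'(y):=\lim_{\varepsilon\downarrow0}(h+\varepsilon)^{-1}B(y)
\]
defines a channel $D(K)\to F_d(K)$, and $B'A=\id$.

By naturality of $B$, every $F(\E)$ maps $h$ to $h$. In the factorization $F(\E)=c_Vj$, the map $j$ is a $*$-homomorphism that sends $h$ to the central element $h$. Central elements lie in the multiplicative domain of the compression $c_V$. So $h$ lies in the multiplicative domain of $F(\E)$, and $B'$ is natural.

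\paragraph{Splitting.}
Now $AB'$ is a natural idempotent channel on the container $D$. Since all components of $D$ have $n+m=d$, Theorem~\ref{thm:nat} shows that $AB'=\prod_{n+m=d}\id\otimes\theta_{n,m}$ with equivariant channels $\theta_{n,m}$. These are idempotent by the uniqueness in that theorem. By Lemma~\ref{lem:split}\,(i), they split equivariantly as $\theta_{n,m}=i\circ p$ through algebras $\N_{n,m}$. Then $(\id\otimes p)A$ and $B'(\id\otimes i)$ are mutually inverse natural channels between $F_d$ and the container of $(\N_{n,m})_{n+m=d}$.

Taking the product over $d$ proves Theorem~\ref{thm:main} for functors on $\Mat$.\qed

\section{Proof of Theorem~\ref{thm:main}, infinite-dimensional content}\label{app:inf}

Let $\kappa_k:B(\ell^2)\to B(\C^k)$ be the compression, and let $\omega$ be the vector state of the first basis vector. Put $r_k(a):=a+\omega(a)(1-P_{\C^k})$ and $R_k:=r_k\kappa_k$. Then $R_kR_l=R_k$ for $l\ge k$.

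\begin{lemma}\label{lem:approx}
Let $F:\Hyb\to\Sys$ be a functor and $\varphi$ a normal functional on $F(B(\ell^2))$. Then $\varphi F(R_k)\to\varphi$ in norm.
\end{lemma}
\begin{proof}
Let $H$ be the Hilbert space whose basis is the set of finite binary words. For an infinite binary word $s$, let $V_s:\ell^2\to H$ send the $i$-th basis vector to the prefix of $s$ of length $i-1$. Fix $\varepsilon>0$. By separability, there are $s\ne t$ with
\[
\|\varphi F(\Ad V_s^*)-\varphi F(\Ad V_t^*)\|<\varepsilon.
\]
We have $V_t^*V_s=P_{\C^k}$ for some $k\ge1$. The channel $r(a):=V_saV_s^*+\omega(a)(1-V_sV_s^*)$ satisfies $\Ad V_s^*\circ r=\id$ and $\Ad V_t^*\circ r=R_k$. Composing with $F(r)$ gives $\|\varphi-\varphi F(R_k)\|<\varepsilon$. Composing further with $F(R_l)$ gives $\|\varphi F(R_l)-\varphi F(R_k)\|<\varepsilon$ for all $l\ge k$.
\end{proof}

Let $F:\Hyb\to\Sys$ be a functor. By Appendix~\ref{app:main}, there are a container $F'$ and a natural isomorphism $\eta:F\to F'$ on $\Mat$. Put $\eta^{(k)}:=F'(r_k)\,\eta\,F(\kappa_k)$. For $l\ge k$ and every channel $\E$ on $B(\ell^2)$, naturality on $\Mat$ gives
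\[
F'(R_k)\eta^{(l)}=\eta^{(k)},\qquad F'(R_k\E)\eta^{(l)}=\eta^{(k)}F(\E R_l).
\]
By the first equation and Lemma~\ref{lem:approx}, $\psi\eta^{(k)}$ converges in norm for every normal functional $\psi$. The limit defines a channel $\eta^{(\infty)}$. In the second equation, let $l\to\infty$ and then $k\to\infty$. This gives $F'(\E)\eta^{(\infty)}=\eta^{(\infty)}F(\E)$.

The same construction for $\eta^{-1}$ gives an inverse, since at stage $k$ the two composites are $F(R_k)$ and $F'(R_k)$. By Lemma~\ref{lem:split}\,(ii), $\eta^{(\infty)}$ extends to a natural isomorphism on $\Hyb$. This completes the proof of Theorem~\ref{thm:main}\,(i).

A setter with content $B(\ell^2)$ is a functor on the full subcategory with this one object. By Lemma~\ref{lem:split}\,(ii), it extends to $\Hyb$. So (ii) follows from (i).\qed

\section{Proofs for Sections~\ref{sec:pure}--\ref{sec:tensor}}\label{app:cons}

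\subsection{Proof of Theorem~\ref{thm:pure}}

Statement (i) implies (ii), because $F(B(K))$ is a corner of $F(B(\ell^2))$.

We show that (ii) implies (iii). We use the following fact: if a finite group $G$ acts on a von Neumann algebra and fixes only the scalars, the algebra is finite-dimensional. Indeed, averaging over $G$ is then a state that gives each nonzero projection weight at least $1/|G|$.

Let $F=\widehat\N$. Since $F(\C)$ is a factor, only one member $\R:=\N_{n,m}$ is nonzero, and $S:=S_{n,m}$ fixes only the scalars in the center of $\R$. So this center is finite-dimensional, and $S$ permutes its minimal projections transitively. Let $z$ be one of them, with stabilizer $G$. Cutting down by $z$ gives
\[
F(\A)\cong(\A^{n,m}\otimes\R z)^G.
\]
The algebra $(\R z)^G\cong F(\C)$ has a minimal projection $p$. By the fact above, $p\R p$ is finite-dimensional. So the factor $\R z$ has a minimal projection, and $\R z=B(W')$. The action of $G$ is implemented by a projective representation on $W'$, with some cocycle $\mu$.

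Now $F(B(K))$ is the commutant of the $\mu$-representation $K^{n,m}\otimes W'$ of $G$. If $\dim K\ge n+m$, then $K^{n,m}$ contains the regular representation. So $K^{n,m}\otimes W'$ contains the $\mu$-regular representation, and hence every irreducible $\mu$-representation. Since the commutant is a factor, there is only one irreducible $\mu$-representation $W$. The squared dimensions of these representations add up to $|G|$. So $(\dim W)^2=|G|$ and $W'=W\otimes C$. This gives (iii).

Conversely, assume (iii), and let $K$ be finite-dimensional or $\ell^2$. Then $W$ is the only irreducible representation with its cocycle. So $K^{n,m}\otimes W\otimes C$ is a multiple of $W$, with multiplicity $(\dim K)^{n+m}\dim C$. This gives (i) and \eqref{eq:dim}.

The species of the functor in (iii) is induced from the action of $G$ on $B(W\otimes C)$. The construction above recovers the data from the species, up to the choice of $z$. So the uniqueness claim follows from the uniqueness of the species.\qed

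\subsection{Proof of Corollary~\ref{cor:affine}}

By Theorem~\ref{thm:main}, we may assume $\Phi=\widehat\N$. Suppose $\N_{n,m}\ne0$, and let $d:=n+m$. Choose a normal state $\omega$ and an $a\ne0$ with $\omega(a)=0$. The image under $\Phi$ of the channel $t\,\id+(1-t)\,\omega(\cdot)1$ multiplies the invariant element $a^{\otimes d}\otimes1$ by $t^d$. If $\Phi$ is affine, this forces $d\le1$. The converse is clear.

If $\M$ is a type~I factor, Theorem~\ref{thm:pure} applies with trivial $G$. So $\M$ is $B(C)$, $\A\otimes B(C)$ or $\A^{\op}\otimes B(C)$, with the stated action.\qed

\subsection{Proof of Theorem~\ref{thm:tensor}}

Let $N(a,b)$ be the Hilbert space dimension of $B(\C^a)\boxtimes B(\C^b)$. By Theorem~\ref{thm:main} and \eqref{eq:dim}, applied in each variable, there are nonnegative integers $\delta(b),\delta'(a)$ with
\[
N(a,b)=a^{\delta(b)}b^{\delta'(1)}N(1,1)=b^{\delta'(a)}a^{\delta(1)}N(1,1).
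\]
Taking for $a$ a prime that does not divide $b$ gives $\delta(b)=\delta(1)$. Symmetrically, $\delta'$ is constant. Let $\mathbf I=B(\C^i)$. From $N(a,i)=N(i,a)=a$, we get $\delta=\delta'=1$ and $i\,N(1,1)=1$. So $\mathbf I=\C$ and $N(a,b)=ab$.

Let $J_1:\A\cong\A\boxtimes\C\to\A\boxtimes\B$ be induced by the unique channel $\C\to\B$. Define $J_2:\B\to\A\boxtimes\B$ in the same way. For fixed $\B$, the functor $\A\mapsto\A\boxtimes\B$ has $n+m=1$, so it is $\A\otimes\R$ or $\A^{\op}\otimes\R$. The map $J_1$ is natural and unital. By Theorem~\ref{thm:nat}, the first case holds and $J_1(a)=a\otimes1$. Thus $J_1$ is a reference, and $\E\boxtimes\id$ is the lifting of $\E$ through it. The same holds for $J_2$.

By functoriality, $(\E\boxtimes\id)J_2=J_2$. With $\E=\Ad U$, this shows that $J_2(\B)$ commutes with $J_1(U)$. So $J_1,J_2$ are disjoint references, and their pair
\[
J:\A\otimes\B\to\A\boxtimes\B,\qquad J(a\otimes b):=J_1(a)J_2(b)
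\]
is a unital $*$-homomorphism. It is an isomorphism because the dimensions agree. Since $J_2(b)\in1\otimes\R$, we have $(\E\boxtimes\id)J(a\otimes b)=J(\E(a)\otimes b)$. The other variable is symmetric. So $J$ is natural.

If $\boxtimes$ is part of a monoidal structure, $J$ turns its associator and unitors into natural automorphisms of $\A\otimes\B\otimes\mathbf C$ and of $\A$. By Theorem~\ref{thm:nat}\,(ii), applied in each variable, these fix every tensor factor pointwise. So they are identities.\qed

\end{document}
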